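# Arbitrary Magnetic Doping and Transport Bounds in Dirac Materials with Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo, Song, Park and Sin computed the DC magneto-transport of a strongly correlated Dirac surface for uniform magnetic doping and one particular impurity coupling. We remove both restrictions. For any minimally coupled Lagrangian built from a field strength, neutral scalars and their gradients, and for any periodic doping profile, we reduce the thermoelectric matrix to a linear flow problem on the horizon. Uniform doping is solved in closed form. For nonuniform doping, the known longitudinal coefficients turn into a matrix lower bound. If the horizon is stable and the matter obeys the dominant energy condition, we prove $\kappa_{xx}/T\ge 4\pi^2/(3C)$ for an isotropic sample in an arbitrary magnetic field. Here $C=1$, which is optimal, for static, striped or weakly modulated horizons. In all cases $C\le(1+\Lambda)^2/4\Lambda$, where $\Lambda$ is the contrast of the horizon entropy density. We also bound the Nernst signal.

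## 1 Introduction

A Dirac material with a small Fermi surface screens poorly and can become strongly correlated, as the violation of the Wiedemann–Franz law in graphene indicates [2]. Holography gives access to transport in this regime. For the magnetically doped surface of a topological insulator, refs. [3] coupled the impurity density $(\partial\chi)^2$ to $F\wedge F$ and described the crossover from weak antilocalization to weak localization. Seo, Song, Park and Sin [1] then obtained all DC thermoelectric coefficients of this model. Their formulas assume uniform doping and a coupling linear in the impurity density.

Related work has relaxed one such assumption at a time. Other derivative couplings have been solved case by case on uniform backgrounds [4]. For nonuniform backgrounds, Donos, Gauntlett and collaborators reduced DC transport to a Stokes flow on the horizon [5], later including magnetic fields [6] and a term $\vartheta(\phi)F\wedge F$ [7]. Those equations allow couplings to the scalars but not to their gradients, so they do not cover the model of [1]. For general theories, ref. [8] showed that the transport currents equal the horizon fluxes, but found the equations determining them only for Gauss–Bonnet gravity.

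At strong disorder the main exact results are two bounds: $\sigma\ge1$ in Einstein–Maxwell theory [9], and $\kappa/T\ge4\pi^2/3$ in Einstein–Maxwell–dilaton theory with nonnegative potential [10]. Both assume a static background without magnetic field. They rest on the principle of least dissipation, which fails when time reversal is broken. The extension to a magnetic field was raised as a problem in [10].

In this paper we treat arbitrary couplings and arbitrary profiles together. We derive the horizon equations (3.3) for every theory in the class (2.1), and their closed solution (3.6) for uniform doping, which contains the result of [1]. We then replace least dissipation by exact sum rules. These give the matrix bound (3.14), of which the longitudinal coefficients of [1] are the equality case, and the thermal bound (3.16). The latter extends [10] to magnetic fields, to horizons with circulating currents, and to general matter.

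## 2 Gravity dual of a surface with arbitrary magnetic doping

### 2.1 Formulation of the problem

Our setting is as follows.

1. The surface is described by an asymptotically AdS$_4$ black brane with a gauge field and neutral scalars $\phi^I$. We set $16\pi G_N$ and the AdS radius to one.
2. The metric, $F$ and $d\phi^I$ are periodic in the two spatial directions. The cell size and the strength of the modulation are arbitrary. A scalar that enters only through its gradient may grow linearly; the others are periodic.
3. The background is stationary under $k=\partial_t$, but need not be static. It has one regular Killing horizon, with temperature $T>0$, on which $A_t=0$. Per cell, the exterior is a torus times the radial and time directions.
4. As in [1,5–8], we assume that a steady linear response exists and is smooth at the future horizon.

The bounds need two more conditions, called (P) and (S) below.

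### 2.2 Action and background solutions

We take

$$S=\int d^4x\sqrt{-g}\,\big[R+6+\mathcal L(g,\phi^I,\partial\phi^I,F)\big]+S_c ,\tag{2.1}$$

where $\mathcal L$ is any smooth scalar, possibly parity violating, and $S_c$ contains the boundary terms. Define $D^{\mu\nu}$ and $P^\mu_I$ by $\delta\mathcal L=-\frac12D^{\mu\nu}\delta F_{\mu\nu}-P_I^\mu\,\delta(\partial_\mu\phi^I)$ at fixed $g$ and $\phi$. The Einstein and Maxwell equations are

$$R_{\mu\nu}-\tfrac12(R+6)g_{\mu\nu}=\tfrac12T_{\mu\nu},\qquad\nabla_\mu D^{\mu\nu}=0 .\tag{2.2}$$

Because $\mathcal L$ is invariant under linear changes of basis, its stress tensor is

$$T^\mu{}_\nu=D^{\mu\rho}F_{\nu\rho}+P^\mu_I\partial_\nu\phi^I+\delta^\mu_\nu\mathcal L .\tag{2.3}$$

Our main example has nonmagnetic impurities $\chi^{(1)}_I$ and magnetic ones $\chi^{(2)}_I$, with $I=1,2$:

$$\mathcal L_\vartheta=-\tfrac14F^2-\tfrac12\sum_{a,I}(\partial\chi^{(a)}_I)^2+\vartheta(u)\,\mathrm{Pf}F,\qquad u=\tfrac12\sum_I(\partial\chi_I^{(2)})^2 .\tag{2.4}$$

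Here $\frac12F\wedge F=\mathrm{Pf}F\,\mathrm{vol}$. The model of [1] is $\vartheta=q_\chi u$.

For any $\vartheta$ there are uniform solutions

$$ds^2=-Udt^2+\frac{dr^2}{U}+r^2dx^idx^i,\qquad F=A_t'\,dr\wedge dt+H\,dx\wedge dy,$$

with $\chi^{(1)}_I=\sqrt{\beta^2-\lambda^2}\,x^I$ and $\chi^{(2)}_I=\lambda x^I$. Thus $\beta^2$ is the total impurity density, $\lambda^2$ is its magnetic part, and $u=\lambda^2/r^2$. The Maxwell and $tt$ equations give

$$A_t'=\frac{q-\vartheta H}{r^2},\qquad (rU)'=3r^2-\frac{\beta^2}2-\frac{(q-\vartheta H)^2+H^2}{4r^2},\tag{2.5}$$

with $q$ the charge density and $U(r_0)=0$. The scalar equations hold identically, and the remaining Einstein equation follows from the Bianchi identity. Nonuniform solutions will not be needed explicitly.

### 2.3 Local response and energy balance at the horizon

On a section of the horizon with metric $h_{ij}$, take the null generator $\ell$, the ingoing null normal $n$ with $\ell\cdot n=-1$, and an orthonormal pair $e_i$. We write $\epsilon$ for the antisymmetric matrix with $\epsilon_{12}=1$.

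The boost $\ell\to z\ell$, $n\to n/z$ leaves invariant

$$G=F(\ell,n),\qquad B=F(e_1,e_2),\qquad\phi^I,\qquad\partial_i\phi^I .$$

It multiplies by $z$ the components

$$p=(\mathcal E_i,\dot\phi^I),\qquad\mathcal E_i=F(e_i,\ell),\qquad\dot\phi^I=\ell^\mu\partial_\mu\phi^I .$$

It divides by $z$ the components $\bar p$, defined in the same way with $n$ in place of $\ell$.

Expand $\mathcal L$ in $p$. By boost invariance, the terms of order zero and one are smooth homogeneous functions of $\bar p$ of degree zero and one. They are therefore constant and linear in $\bar p$:

$$\mathcal L=\mathcal L_0+\bar p^{\,T}Mp+O(p^2).\tag{2.6}$$

Both $\mathcal L_0$ and the Hessian $M$ depend only on the boost invariant data. Set

$$\varrho=\partial\mathcal L_0/\partial G,\qquad (j_i,\pi_I)=Mp .$$

To leading order in each component, the definitions of $D$ and $P$ give $D^{\mu\nu}\ell_\nu=\varrho\,\ell^\mu+j^ie_i^\mu$ and $P_I\cdot\ell=\pi_I$. Then (2.3) gives, again to leading order,

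$$\begin{aligned}T(\ell,\ell)&=p^TMp,\\ f_i\equiv T(\ell,e_i)&=\pi_I\partial_i\phi^I-\varrho\,\mathcal E_i-B\epsilon_{ij}j_j,\\ \varepsilon\equiv T(\ell,n)&=\varrho G-\mathcal L_0 .\end{aligned}\tag{2.7}$$

On the equilibrium horizon $p=0$. There we define

$$w_{ij}=T(e_i,e_j)+\varepsilon\,\delta_{ij},\qquad\text{so that}\qquad \mathrm{tr}\,w=4\varepsilon+T^\mu{}_\mu .\tag{2.8}$$

Our first condition is

**(P)** $M+M^T\ge0$ on the horizon.

By (2.7), it holds whenever the Lagrangian obeys the null energy condition.

Condition (P) controls the force $f$. To see this, take a vector $b$ of the same order as $p$ and pass to the null frame $\ell_b=\ell+b^ie_i+\frac12|b|^2n$, $e_i+b_in$, $n$. To first order $p$ becomes $p+p_b$, where

$$p_b=\big((B\epsilon-G)b,\ b\cdot\partial\phi^I\big).$$

Evaluating $T(\ell_b,\ell_b)$ to second order in both frames gives

$$(p+p_b)^TM(p+p_b)=p^TMp+2\,b\cdot f+b\cdot wb .\tag{2.9}$$

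Under (P) the left side is nonnegative for all $p$ and $b$. Hence $w\ge0$ and

$$(b\cdot f)^2\le(b\cdot wb)\,(p^TMp).\tag{2.10}$$

For the example (2.4), we orient so that $\mathrm{Pf}F=GB+\bar{\mathcal E}\cdot\epsilon\mathcal E$, and write $\theta$ for the horizon value of $\vartheta$. Then $\varrho=G+\theta B$. The matrix $M$ is block diagonal, equal to $1+\theta\epsilon$ on $\mathcal E$, to $1$ on $\dot\chi^{(1)}$, and to

$$Z=1-\vartheta'(u)\,GB$$

on $\dot\chi^{(2)}$. With $\Gamma_{ij}=\sum_I\big(\partial_i\chi_I^{(1)}\partial_j\chi_I^{(1)}+Z\,\partial_i\chi_I^{(2)}\partial_j\chi_I^{(2)}\big)$ we find

$$w=\Gamma+G^2+B^2,\qquad2\varepsilon=G^2+B^2+\sum_{a,I}|\nabla\chi^{(a)}_I|^2 .\tag{2.11}$$

We turn to the geometry. Let $\Omega_i=-n_\mu\nabla_i\ell^\mu$ be the rotation form of the section, $\mathcal R$ its scalar curvature and $\Theta_n$ its ingoing expansion. On a Killing horizon, the standard variation formula for $\Theta_n$ (eq. (2.24) of [11]) together with (2.2) reads

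$$2\pi T\,\Theta_n=\nabla\cdot\Omega+|\Omega|^2-\tfrac12\mathcal R-3+\tfrac12\varepsilon .\tag{2.12}$$

Our second condition is stability of the horizon:

**(S)** some section has $\Theta_n\le0$.

This is the stationary counterpart of the area minimizing property used in [10]. Uniform solutions satisfy it, with $\Theta_n=-2/r_0$.

Choose isothermal coordinates on the torus, $h_{ij}=e^\omega\delta_{ij}$, and let $\langle\cdot\rangle$ be the coordinate average over a cell. Inside averages, norms and dot products are Euclidean. Insert $\mathcal R=-e^{-\omega}\partial^2\omega$ in (2.12), average and integrate by parts. Completing a square, in the manner of [12], gives

$$\big\langle e^{-\omega}(|\partial\omega|^2+|Y|^2)\big\rangle+2\langle\varepsilon\rangle=12+8\pi T\langle\Theta_n\rangle\le12,\qquad Y\equiv2\Omega+d\omega .\tag{2.13}$$

Only the averaged inequality $\langle\Theta_n\rangle\le0$ will be used.

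## 3 Magneto-transport coefficients

### 3.1 DC conductivities from the horizon

Let $t$ now be ingoing time. An electric field $E$ and a thermal drive $\zeta=-\nabla T/T$ are introduced by

$$\delta(ds^2)=2t\,(k_\mu dx^\mu)(\zeta_idx^i)+\dots,\qquad\delta A=t\,(A_t\zeta_i-E_i)dx^i+\dots$$

The omitted terms are periodic, time independent and smooth at the horizon.

Put $\tau=t(1+\zeta\cdot x)$ and make the gauge transformation with parameter $tE\cdot x$. To first order all fields are then independent of $\tau$, with

$$K\equiv\partial_\tau=(1-\zeta\cdot x)\partial_t,\qquad\Phi\equiv A_\tau=(1-\zeta\cdot x)A_t+E\cdot x .$$

Since $T\neq0$, a first order shift of $r$ keeps the surface $r=r_0$ null. Its generator is $\ell=K+v^i\partial_i$, where $v$ is periodic and of first order. Therefore

$$\mathcal E=\nabla\Phi+B\epsilon v,\qquad\dot\phi^I=v\cdot\nabla\phi^I ,\tag{3.1}$$

with $\Phi-E\cdot x$ periodic. Write $\nabla_\ell\ell=2\pi T_\ell\,\ell$. The normalization of $K$ makes $T_\ell+T\zeta\cdot x$ periodic.

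The expansion of $\ell$ is $\Theta_\ell=\nabla\cdot v$. In the Raychaudhuri equation every term except $2\pi T\Theta_\ell$ is of second order, including $T(\ell,\ell)$ by (2.7). Hence $\nabla\cdot v=0$, and the shear is $\nabla_{(i}v_{j)}$.

On a null surface with zero expansion, Damour's identity [13] (eq. (2.26) of [11]) is

$$\pounds_\ell\Omega_i=2\pi\partial_iT_\ell-\nabla^j\nabla_{(i}v_{j)}+R_{i\mu}\ell^\mu .\tag{3.2}$$

Here $\pounds_\ell\Omega_i=v^j(d\Omega)_{ji}+\partial_i(v\cdot\Omega)$, and $R_{i\mu}\ell^\mu=\frac12f_i$ by (2.2). Adding the radial Maxwell equation, we obtain

$$\boxed{\begin{gathered}\nabla\cdot v=0,\qquad\nabla\cdot(\varrho v+j)=0,\\-2\nabla^j\nabla_{(i}v_{j)}+2(d\Omega)_{ij}v^j+f_i=4\pi T\zeta_i-\partial_i\Pi ,\end{gathered}}\tag{3.3}$$

where the periodic function $\Pi$ collects the remaining gradients.

By (2.7) and (3.1), $j$ and $f$ are linear in $v$ and $\nabla\Phi$, with equilibrium coefficients. So (3.3) is a closed system for $(v,\Phi,\Pi)$. Without gradient couplings it reduces to the equations of [7].

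Appendix A shows that the electric and heat currents, with magnetization currents removed, are

$$\begin{aligned}\bar J&=\langle\sqrt h\,(\varrho v+j)\rangle=\sigma E+T\alpha\zeta,\\ \bar Q&=4\pi T\langle\sqrt h\,v\rangle=T\bar\alpha E+T\bar\kappa\zeta .\end{aligned}\tag{3.4}$$

Multiply the last equation of (3.3) by $\sqrt h\,v^i$, average, and add $E\cdot\bar J=\langle\sqrt h(\varrho v+j)^i\partial_i\Phi\rangle$. The terms with $\varrho$, $B$ and $d\Omega$ cancel, leaving the dissipated power

$$W\equiv E\cdot\bar J+\zeta\cdot\bar Q=\Big\langle\sqrt h\,\big(2\nabla_{(i}v_{j)}\nabla^{(i}v^{j)}+p^TMp\big)\Big\rangle .\tag{3.5}$$

Suppose $M+M^T>0$ and no nonzero Killing vector of $h$ preserves the scalars. Then (3.5) forces $v=\nabla\Phi=0$ when $E=\zeta=0$, so (3.3) determines the currents uniquely.

### 3.2 Analysis of the coefficients

It is useful to define a symmetric matrix $\tilde\kappa$ by

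$$\min_EW=T\,\zeta\cdot\tilde\kappa\zeta .$$

The choices $E=0$ and $\bar J=0$ show that the symmetric parts of both $\bar\kappa$ and $\kappa=\bar\kappa-T\bar\alpha\sigma^{-1}\alpha$ are at least $\tilde\kappa$.

#### 3.2.1 Uniform doping

For constant horizon data, (3.3) is solved by constant $v$ and $\Phi=E\cdot x$. In orthonormal components, read off $2\times2$ matrices from $M$ by writing

$$j=\sigma_0\mathcal E+\xi v,\qquad\pi_I\nabla\phi^I=\bar\xi\mathcal E+\Gamma v .$$

Define

$$\mathsf L=\varrho+\xi+B\sigma_0\epsilon,\qquad\mathsf L'=\varrho-\bar\xi+B\epsilon\sigma_0,\qquad\mathsf D=\Gamma-B\epsilon\xi-B\mathsf L'\epsilon .$$

Then $f=\mathsf Dv-\mathsf L'E$ and $\varrho v+j=\sigma_0E+\mathsf Lv$. Solving $f=4\pi T\zeta$ gives, for every Lagrangian,

$$\boxed{\sigma=\sigma_0+\mathsf L\mathsf D^{-1}\mathsf L',\quad\alpha=4\pi\mathsf L\mathsf D^{-1},\quad\bar\alpha=4\pi\mathsf D^{-1}\mathsf L',\quad\bar\kappa=16\pi^2T\,\mathsf D^{-1}.}\tag{3.6}$$

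For (2.4), $\mathsf L=\mathsf L'=G+B\epsilon$ and $\mathsf D=\Gamma+B^2-GB\epsilon$. On the solution (2.5), $B=H/r_0^2$, $G=\mathcal G/r_0^2$ and $\Gamma+B^2=\mathcal F/r_0^4$, where

$$\mathcal G=q-\theta H,\qquad\mathcal F=r_0^2\beta^2+H^2-u\vartheta'(u)H\mathcal G .$$

With $s=4\pi r_0^2$, this yields

$$\sigma=1+\theta\epsilon+\frac{(\mathcal G+H\epsilon)^2}{\mathcal F-H\mathcal G\epsilon},\qquad\alpha=\bar\alpha=\frac{s(\mathcal G+H\epsilon)}{\mathcal F-H\mathcal G\epsilon},\qquad\bar\kappa=\frac{s^2T}{\mathcal F-H\mathcal G\epsilon}.\tag{3.7}$$

For the linear coupling, $u\vartheta'=\theta$, and (3.7) gives exactly the six coefficients of [1].

#### 3.2.2 Arbitrary doping

We now assume (P) and work in isothermal coordinates, with hats denoting orthonormal components. Incompressibility gives $2\nabla_{(i}v_{j)}=e^\omega S_{ij}$, where

$$S_{ij}=\partial_iv^j+\partial_jv^i-\delta_{ij}\partial_kv^k .$$

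Since $S$ is symmetric and traceless, $|Sb|=|S||b|$ with $|S|^2=\frac12S_{ij}S_{ij}$. The power becomes

$$W=\big\langle e^\omega(|S|^2+p^TMp)\big\rangle .\tag{3.8}$$

We average the last equation of (3.3) without the factor $\sqrt h$. This amounts to pairing it with the trial flow of [10], but requires no variational principle.

The viscous term is $-e^{-\omega}\partial_j(e^\omega S_{ij})$, whose average is $-\langle S\,\partial\omega\rangle$.

The Coriolis term is $(dY)_{ij}v^j$. It contains $v$ undifferentiated, so (3.8) does not control it directly. However, let $Y_\perp$ be any periodic one-form with

$$dY_\perp=dY,\qquad\partial_iY_{\perp i}=0 .$$

Such a form exists by the Hodge decomposition. Integration by parts gives

$$\langle S_{ij}Y_{\perp j}\rangle=\big\langle-v^j\partial_iY_{\perp j}-v^i\partial_jY_{\perp j}+v^j\partial_jY_{\perp i}\big\rangle=-\big\langle(dY)_{ij}v^j\big\rangle .$$

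The averaged Coriolis force thus depends on the shear alone. Together with the average of (3.1), we have two exact sum rules:

$$\begin{aligned}4\pi T\zeta&=\big\langle e^{\omega/2}\hat f-S(\partial\omega+Y_\perp)\big\rangle,\\ E&=\big\langle e^{\omega/2}(\hat{\mathcal E}-B\epsilon\hat v)\big\rangle .\end{aligned}\tag{3.9}$$

Because $Y_\perp$ is divergence free, $\langle e^{-\omega}\partial\omega\cdot Y_\perp\rangle=0$. Hence

$$\Delta\equiv\big\langle e^{-\omega}|\partial\omega+Y_\perp|^2\big\rangle=\big\langle e^{-\omega}(|\partial\omega|^2+|Y_\perp|^2)\big\rangle .\tag{3.10}$$

Contract the first sum rule with a constant vector $a$, and apply (2.10) and the Cauchy–Schwarz inequality. For every $E$,

$$(4\pi T\,a\cdot\zeta)^2\le W\ a\cdot\big(\Delta+\langle\hat w\rangle\big)a .$$

Choosing $a=(\Delta+\langle\hat w\rangle)^{-1}\zeta$ gives

$$\tilde\kappa\ \ge\ 16\pi^2T\,\big(\Delta+\langle\hat w\rangle\big)^{-1}.\tag{3.11}$$

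For uniform doping this is an equality, with $\Delta=0$. Indeed the flow $v=b$, $E=-Gb$ has $p=p_b$, so (2.9) gives $f=wb$ and $p^TMp=b\cdot wb$. Therefore

$$\tilde\kappa=16\pi^2T\,w^{-1}\qquad\text{(uniform doping)}.\tag{3.12}$$

Blake, Davison and Sachdev [14] found that matter enters $\tilde\kappa$ only through its stress tensor in the uniform models they examined. Equation (3.12) shows this for the whole class (2.1).

For the theories (2.4) we can bound all dissipative coefficients at once. Write $W=X\cdot\Sigma X$, with $X=(E,4\pi T\zeta)$ and

$$\Sigma=\text{symmetric part of}\begin{pmatrix}\sigma&\alpha/4\pi\\ \bar\alpha/4\pi&\bar\kappa/16\pi^2T\end{pmatrix}.\tag{3.13}$$

Assume $\hat\Gamma>0$. In these theories

$$p^TMp=|\hat{\mathcal E}|^2+\hat v\cdot\hat\Gamma\hat v,\qquad\hat f=\hat\Gamma\hat v-(G+B\epsilon)\hat{\mathcal E}.$$

For constant vectors $a'$ and $a$, the sum rules give

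$$(a',a)\cdot X=\Big\langle e^{\omega/2}\big[\hat{\mathcal E}\cdot(a'-Ga+B\epsilon a)+\hat v\cdot(B\epsilon a'+\hat\Gamma a)\big]-a\cdot S(\partial\omega+Y_\perp)\Big\rangle .$$

By Cauchy–Schwarz, its square is at most $W$ times

$$\Big\langle|a'-Ga+B\epsilon a|^2+(B\epsilon a'+\hat\Gamma a)\cdot\hat\Gamma^{-1}(B\epsilon a'+\hat\Gamma a)\Big\rangle+\Delta|a|^2 .$$

The terms proportional to $a'\cdot\epsilon a$ cancel. Optimizing over $(a',a)$, we find

$$\boxed{\Sigma\ \ge\ \begin{pmatrix}1+\langle B^2\epsilon^T\hat\Gamma^{-1}\epsilon\rangle&-\langle G\rangle\\-\langle G\rangle&\langle\hat\Gamma+G^2+B^2\rangle+\Delta\end{pmatrix}^{-1}.}\tag{3.14}$$

For uniform doping, inverting this matrix reproduces $\sigma_{xx}$, $\alpha_{xx}$ and $\bar\kappa_{xx}$ of (3.7). The longitudinal results of [1] are therefore the equality case of (3.14).

Taking $a=0$ shows that the symmetric part of $\sigma$ is at least $(1+\langle B^2\epsilon^T\hat\Gamma^{-1}\epsilon\rangle)^{-1}$. When $B=0$ on the horizon this is the bound $\sigma\ge1$ of [9], now with an arbitrary anomalous Hall profile $\theta(x)$.

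#### 3.2.3 Universal bound on heat transport

It remains to compare (3.10), which contains $Y_\perp$, with (2.13), which contains $Y$. We need a constant $C\ge1$ and a choice of $Y_\perp$ such that

$$\langle e^{-\omega}|Y_\perp|^2\rangle\le C\,\langle e^{-\omega}|Y|^2\rangle .\tag{3.15}$$

We can take $C=1$ in three cases.

- **Irrotational horizons**, $d\Omega=0$. Take $Y_\perp=0$. This includes every static background, with or without a magnetic field.
- **Stripes of any strength.** If $\omega$ and $\Omega$ are independent of $y$, take $Y_\perp=Y_y\,dy$.
- **Weak modulation.** Changing the section shifts $\Omega$ by an arbitrary exact form, so some section has $\partial_iY_i=0$. If that section has $\langle\Theta_n\rangle\le0$, use it and take $Y_\perp=Y$. By continuity this applies to all sufficiently small smooth modulations of a uniform horizon with $\Theta_n<0$.

For a general horizon, let $\Lambda=\max e^\omega/\min e^\omega$. This is the contrast of the entropy density $4\pi e^\omega$. We claim that $C=(1+\Lambda)^2/4\Lambda$ always works.

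Choose $Y_\perp$ so that $Y-Y_\perp$ is exact. Then $\langle|Y_\perp|^2\rangle=\langle Y\cdot Y_\perp\rangle$, and

$$\langle|Y_\perp|^2\rangle^2\le\langle e^{-\omega}|Y|^2\rangle\,\langle e^{\omega}|Y_\perp|^2\rangle .$$

Kantorovich's inequality states that $\mathbb E[y]\,\mathbb E[1/y]\le(1+\Lambda)^2/4\Lambda$ for a positive variable with $\max y/\min y\le\Lambda$. Applied to $y=e^\omega$ with weight $|Y_\perp|^2$, it gives

$$\langle e^{-\omega}|Y_\perp|^2\rangle\,\langle e^{\omega}|Y_\perp|^2\rangle\le\frac{(1+\Lambda)^2}{4\Lambda}\,\langle|Y_\perp|^2\rangle^2 .$$

The two inequalities prove the claim.

Now let $c\ge C$ be a constant with $\mathrm{tr}\,w\le4c\,\varepsilon$ on the horizon. From (3.10), (3.15) and (2.13),

$$\tfrac12\mathrm{tr}\big(\Delta+\langle\hat w\rangle\big)\le c\,\Big[\big\langle e^{-\omega}(|\partial\omega|^2+|Y|^2)\big\rangle+2\langle\varepsilon\rangle\Big]\le12c .$$

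A positive $2\times2$ matrix satisfies $\sqrt{\det}\le\frac12\mathrm{tr}$. So (3.11) gives, under (P) and (S),

$$\boxed{\sqrt{\det\tilde\kappa}\ \ge\ \frac{4\pi^2T}{3c}.}\tag{3.16}$$

If $T^\mu{}_\mu\le0$ on the horizon, (2.8) allows $c=C$. The dominant energy condition implies both (P) and $T(e_i,e_j)\le\varepsilon\delta_{ij}$, and hence $T^\mu{}_\mu\le0$. **For any matter in the class (2.1) obeying the dominant energy condition, (3.16) therefore holds with $c=C$, at any charge density and magnetic field.** For (2.4), eq. (2.11) shows that $Z\ge0$ suffices, with $c=\max(C,\frac12\max Z)$.

The periods of the isothermal and boundary coordinates differ by a linear map $A$. Under it $\tilde\kappa\to A\tilde\kappa A^T/\det A$, so (3.16) holds equally in boundary coordinates. For a sample with isotropic response it gives

$$\kappa_{xx},\ \bar\kappa_{xx}\ \ge\ \frac{4\pi^2T}{3c}.$$

The constant is optimal. On the uniform solutions, (2.13) reads

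$$2\varepsilon=\frac{2\beta^2}{r_0^2}+G^2+B^2=12-\frac{16\pi T}{r_0}.\tag{3.17}$$

As $\beta/r_0$ and $T/r_0$ tend to zero at any fixed ratio $G/B$, we get $w\to12$ and $\tilde\kappa/T\to4\pi^2/3$.

The trace condition is also necessary. At low temperature, (3.12) and (3.17) give $\tilde\kappa/T\to(4\pi^2/3)(4\varepsilon/\mathrm{tr}\,w)$. This lies below $4\pi^2/3$ whenever $T^\mu{}_\mu$ stays positive in the limit.

### 3.3 Consequences for the doped surface

**Nernst signal.** Consider an isotropic sample with $\alpha=\bar\alpha$. Let $\rho=\sigma^{-1}$ and $N=-(\sigma^{-1}\alpha)_{yx}$. Eliminating $E$ in favor of $\bar J$ gives

$$W=\rho_{xx}|\bar J|^2+2TN\,\zeta\cdot\epsilon\bar J+T\kappa_{xx}|\zeta|^2 .$$

Thus $\tilde\kappa=\kappa_{xx}-TN^2/\rho_{xx}$, and (3.16) becomes

$$N^2\le\rho_{xx}\Big(\frac{\kappa_{xx}}T-\frac{4\pi^2}{3c}\Big).\tag{3.18}$$

The second law alone gives (3.18) without the subtracted term.

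**Zero field and charge neutrality.** In (2.4) with $F=0$ in the background, $E\cdot\sigma E=\langle|\partial\Phi|^2\rangle\ge|E|^2$. Equality requires $\Phi=E\cdot x$ up to a constant, which solves (3.3) for all $E$ only if $\theta$ is constant. For isotropic samples, the value $\sigma_{xx}=1$ found in [1] is therefore exceeded as soon as $\theta$ varies on the horizon.

**The localization crossover.** For the linear coupling, the uniform solutions have

$$\Gamma=\frac{\beta^2-q_\chi\lambda^2GB}{r_0^2},\qquad\sigma_{xx}=\frac{\Gamma(\Gamma+G^2+B^2)}{(\Gamma+B^2)^2+G^2B^2}.$$

By (3.17), $GB$ takes every value with $|GB|<6-\beta^2/r_0^2$ as $q$, $H$ and $T$ vary, and $r_0$ can be arbitrarily large. So $\sigma_{xx}$ is negative somewhere in parameter space exactly when $|q_\chi|\lambda^2/\beta^2>1/6$.

The crossover of [1] requires $q_\chi\lambda^2/\beta^2>1/4$. Every linear coupling that produces it thus violates (P) at some finite density and field. The line $\mu=0$ studied in [1] is unaffected, since $Z\ge1$ there.

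A nonlinear coupling avoids this problem. Take $\vartheta=u^2/18$. On every uniform horizon,

$$|Z-1|=\frac u9|GB|\le\frac{u(6-u)}9\le1 .$$

Hence (P) and $\tilde\kappa\ge4\pi^2T/3$ hold for all $q$, $H$ and $T$.

At $\mu=0$, integrating (2.5) from $r_0$ to infinity gives $q=\theta H/5$, so $\mathcal G=-\frac45\theta H$. Then

$$\sigma_{xx}=1+\Big(\frac{16}{25}\theta^2-1\Big)\frac{H^2}{r_0^2\beta^2}+O(H^4).$$

On cooling, $\theta=\lambda^4/18r_0^4$ rises from zero to $2\lambda^4/\beta^4$. The weak field magnetoconductance changes sign at $\theta=5/4$, so the crossover occurs whenever $\lambda^4/\beta^4>5/8$.

## 4 Conclusion

We have determined the horizon equations for DC magneto-transport for all Lagrangians (2.1) and all periodic doping profiles, and solved them for uniform doping. The sum rules (3.9) take the place of the principle of least dissipation when time reversal is broken. They turn the longitudinal formulas of [1] into bounds valid at any disorder strength. They also show that the thermal bound of [10] follows from an energy condition and horizon stability, and survives in a magnetic field.

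Two limitations remain. For a horizon that has $d\Omega\neq0$ and is strongly modulated in both directions, we proved the bound only with the extra factor $4\Lambda/(1+\Lambda)^2$, which is $8/9$ at $\Lambda=2$. We do not know whether this factor can be removed. Also, couplings of matter to curvature lie outside (2.1), and they are known to be able to violate the bound [16].

## A Magnetization currents

We derive (3.4). The equality of horizon and boundary fluxes is due to [6,8], and we include a short proof for (2.1).

Define $\mathcal H^{\mu\nu}=-2\nabla^\mu K^\nu-\Phi D^{\mu\nu}$. Equation (2.3) gives

$$T^\mu{}_\nu K^\nu=-D^{\mu\nu}\partial_\nu\Phi+\mathcal LK^\mu .$$

With $\nabla_\nu\nabla^\mu K^\nu=R^\mu{}_\nu K^\nu$ and (2.2), this shows that $\nabla_\nu\mathcal H^{\mu\nu}$ is proportional to $K^\mu$. For $a,b\in\{r,x,y\}$ we therefore have

$$\partial_b(\sqrt{-g}\,D^{ab})=\partial_b(\sqrt{-g}\,\mathcal H^{ab})=0 .$$

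In three dimensions these say that the dual one-forms are closed. On the covering space they equal $dm$ and $dm_Q$, with

$$J^i\equiv\sqrt{-g}\,D^{ir}=\epsilon^{ij}\partial_jm,\qquad Q^i\equiv\sqrt{-g}\,\mathcal H^{ir}=\epsilon^{ij}\partial_jm_Q .$$

On the horizon $\sqrt{-g}\,\partial_\mu r=\sqrt h\,\ell_\mu$, so $J^i=\sqrt h(\varrho v^i+j^i)$. Since $\Phi J^i$ is of second order there,

$$Q^i=-2\sqrt h\,\big(-v^in^\mu-n^i\ell^\mu+h^{ij}\delta_j^\mu\big)\,\ell^\nu\nabla_\mu K_\nu .$$

The first term equals $4\pi T\sqrt h\,v^i$. The second vanishes by antisymmetry. The third is of second order, because the pullback of $K_\mu dx^\mu$ to the horizon is $-v_idx^i+O(v^2)$.

In equilibrium both horizon currents vanish, so we can set $m=m_Q=0$ on the horizon. Their boundary values are then the magnetization and the heat magnetization.

In the perturbed solution, translation by a lattice vector $L$ sends

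$$K\to(1-\zeta\cdot L)K,\qquad\Phi\to(1-\zeta\cdot L)\Phi+E\cdot L ,$$

and $\sqrt{-g}$ scales like $K$. Hence

$$dm\to(1-\zeta\cdot L)\,dm,\qquad dm_Q\to(1-2\zeta\cdot L)\,dm_Q-(E\cdot L)\,dm .$$

It follows that

$$\tilde m=(1+\zeta\cdot x)\,m,\qquad\tilde m_Q=(1+2\zeta\cdot x)\,m_Q+(E\cdot x)\,m$$

change under the translation only by constants. The cell averages of $\epsilon\partial\tilde m$ and $\epsilon\partial\tilde m_Q$ are therefore independent of $r$.

At the horizon these averages are $\langle J\rangle$ and $\langle Q\rangle$. At the boundary,

$$\epsilon\partial\tilde m=J_{\rm tot}+m\,\epsilon\zeta,\qquad\epsilon\partial\tilde m_Q=Q_{\rm tot}+m\,\epsilon E+2m_Q\,\epsilon\zeta ,$$

where $J_{\rm tot}=(1+\zeta\cdot x)J$ and $Q_{\rm tot}=(1+2\zeta\cdot x)Q+(E\cdot x)J$ are the periodic total currents. These combinations are the transport currents of [15], in the form of eq. (2.40) of [8]. Counterterms do not affect their averages [6]. This proves (3.4).
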